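\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\pd}{\partial}

\begin{document}

\title{The General Solution of the Complex Monge--Amp\`ere Equation at its singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One implicit formula is shown to give every analytic or formal solution of the homogeneous Complex Monge--Amp\`ere equation in two dimensions, near every point, with no assumption of nondegeneracy. It follows that the leaves of a real analytic solution are locally homeomorphic to the level curves of a holomorphic function. In every dimension greater than two the corresponding formula fails at singular points.
\end{abstract}

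\section{Introduction}

In two dimensions the homogeneous Complex Monge--Amp\`ere (M-A) equation is
\begin{equation}
\det\begin{pmatrix}
\phi_{y_1\bar y_1}&\phi_{y_1\bar y_2}\\
\phi_{y_2\bar y_1}&\phi_{y_2\bar y_2}
\end{pmatrix}=0,\label{MA}
\end{equation}
where subscripts denote derivatives. Fairlie and Leznov \cite{FL1} solved it in terms of two functions $\Theta(s,y)$, $\bar\Theta(s,\bar y)$ and an auxiliary function $A(y,\bar y)$:
\begin{equation}
\Theta_s(A,y)+\bar\Theta_s(A,\bar y)=0,\qquad
\phi_{y_i}=\Theta_{y_i}(A,y),\qquad
\phi_{\bar y_j}=\bar\Theta_{\bar y_j}(A,\bar y).\label{FL}
\end{equation}
Their derivation requires several Jacobians to be different from zero. In the sequel \cite{FL2}, on arbitrary dimension, they claim only the most nondegenerate solutions and leave open which solutions the construction contains.

The geometric theory has a similar restriction. For a real solution, the set where the complex Hessian is nonzero is foliated by complex curves on which $\phi$ is harmonic. This is due to Bedford and Kalka \cite{BK} for solutions of class $C^3$, and to Yang and You \cite{YY} for plurisubharmonic solutions of class $C^2$. The latter authors, answering a question of Dujardin and Guedj \cite{DG}, also show that $i\pd\bar\pd\phi$ need not be uniformly laminar across the zeros of the Hessian. Kalka and Patrizio \cite{KP1,KP2} extend the foliation across degenerate points under global hypotheses, namely when $\phi$ is the logarithm of a suitable exhaustion function. We know of no earlier description of all solutions near a zero of the Hessian. We call such a zero a singular point. Singular points can fill a real hypersurface, as they do for $\phi=(y_1y_2+\bar y_1\bar y_2)^4$.

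Our first aim is to remove every condition of nondegeneracy. We prove that near any point the analytic solutions of (\ref{MA}) are exactly the functions
\begin{equation}
\begin{gathered}
\phi=a(y)+\bar a(\bar y)+\int_0^{A}\big[H(s,Q(s,y))-H(s,P(s,\bar y))\big]\,ds,\\
\text{where}\quad Q(A,y)=P(A,\bar y).
\end{gathered}\label{main}
\end{equation}
Here the point is taken as the origin, and $a,\bar a,H,Q,P$ are arbitrary apart from the normalisation
\begin{equation}
Q(s,0)=s,\qquad P(s,0)=-s.\label{norm}
\end{equation}
The equation $Q=P$ appears in \cite{FL1} as the solution of a hydrodynamic system. What is new is that, however degenerate $\phi$ may be, it can be chosen analytic at the given point and with a simple root $A$. The result also holds for formal series, and for Hessians of rank one in any dimension (Theorem \ref{T1}).

Our second aim is to find the consequences and the limits of this formula. We determine the singularities of the foliation of a real analytic solution (Theorem \ref{T2}). We then show that in every dimension greater than two the formula of \cite{FL2} fails at a singular point of a plurisubharmonic polynomial solution (Theorem \ref{T3}).

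The main task is to construct first integrals of a singular foliation. Malgrange's singular Frobenius theorem \cite{Mal} requires a bound on the size of the singular set, which we do not assume. We use instead the fact that the complexified leaves are products, as Brunella \cite{Br} does for Levi-flat hypersurfaces. The commutative algebra we need is standard \cite{Mat}.

\section{Reduction to first order equations}

Let $y=(y_1,\dots,y_n)$ and $\bar y=(\bar y_1,\dots,\bar y_n)$, with $n\ge2$. We study the system
\begin{equation}
\operatorname{rank}\,(\phi_{y_i\bar y_j})\le1,\label{rank}
\end{equation}
which is (\ref{MA}) when $n=2$. Until section 7 the variables $y,\bar y$ are independent and a bar is only a label. Each statement has a mirror image, obtained by exchanging barred and unbarred objects.

A \emph{series} is a power series over $\C$ centred at the origin. Either all series are convergent or all are formal; the proofs are the same. We write $\cO_z$ for the ring of series in the variables $z$. It is Noetherian and has unique factorisation, and the Weierstrass preparation and division theorems hold in it. For a series, $k\ne0$ means that $k$ is not identically zero.

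If the matrix in (\ref{rank}) is zero, then (\ref{main}) holds with $H=0$. Otherwise we may suppose that $\rho=\phi_{y_1\bar y_1}\ne0$. We allow $\rho$ to vanish at the origin to any order. Put $f=\phi_{\bar y_1}$ and $\bar f=\phi_{y_1}$, and for $2\le i,j\le n$ put
\[
u_i=-f_{y_i}/\rho,\qquad v_j=-\bar f_{\bar y_j}/\rho,\qquad
D_i=\pd_{y_i}+u_i\pd_{y_1},\qquad \bar D_j=\pd_{\bar y_j}+v_j\pd_{\bar y_1}.
\]
Let $\pd$ and $\bar\pd$ be the differentials in $y$ and in $\bar y$. Then (\ref{rank}) reads
\[
\bar\pd\phi_{y_i}=-u_i\,\bar\pd\bar f,\qquad \pd\phi_{\bar y_j}=-v_j\,\pd f.
\]
Differentiating gives $\bar\pd u_i\wedge\bar\pd\bar f=0$ and $\pd v_j\wedge\pd f=0$. This is the hydrodynamic system of \cite{FL1}:
\begin{equation}
\bar D_ju_i=0,\qquad D_iv_j=0,\qquad\text{and hence}\qquad[D_i,\bar D_j]=0.\label{hyd}
\end{equation}

A series, or a quotient of series, is a \emph{$D$-constant} if all the $D_i$ annihilate it. We define \emph{$\bar D$-constants} in the same way. As in \cite{FL1}, a function with both properties is called \emph{central}. These notions are unaffected by linear changes of $y$ and of $\bar y$, since $k$ is a $D$-constant exactly when $\pd k\wedge\pd\phi_{\bar y_j}=0$ for all $j$.

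The coefficients $u_i,v_j$ may have poles or be indeterminate at the origin. It is therefore not evident that any nonconstant central series exists. The next two sections construct two of them.

\section{Equation of the characteristics (part I)}

Let $x$ be a second copy of the variables $y$, and write
\[
\Delta k=k(x,\bar y)-k(y,\bar y).
\]
Let $I\subset\cO_{x,y,\bar y}$ be the prime ideal generated by the differences $\epsilon_i=x_i-y_i$. The series $\Delta f$ lies in $I$, so one of its prime factors does:
\begin{equation}
\Delta f=W(x;y,\bar y)\,M(x;y,\bar y),\qquad W\in I,\quad W\text{ prime}.\label{W}
\end{equation}
Differentiating in $x_1$ and putting $x=y$ gives $W_{x_1}M=\rho\neq0$. Thus $M\notin I$, and $W$ is unique up to a unit. Geometrically, $W=0$ says that $x$ lies on the characteristic of the operators $D_i$ through $(y,\bar y)$.

Let $R$ be the localisation of $\cO_{x,y,\bar y}$ at $I$. It contains $\Delta k$ for every quotient $k$ of series, and $M$ is a unit in it. Since $W$ is prime and lies in $I$, a series divisible by $W$ in $R$ is divisible by $W$ in $\cO_{x,y,\bar y}$.

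\begin{proposition}\label{P1}
If $k$ is a $D$-constant, then $\Delta k\in WR$.
\end{proposition}

\begin{proof}
Let $L$ be the field of fractions of $\cO_{y,\bar y}$. The completion of $R$ is $L[[\epsilon_1,\dots,\epsilon_n]]$. The coefficient of $\epsilon_1$ in $\Delta f$ is $\rho\ne0$. So we have an injection
\[
R/WR\hookrightarrow L[[\epsilon]]/(\Delta f)\cong L[[\epsilon_2,\dots,\epsilon_n]].
\]
The $L$-linear derivations $\pd_{x_i}+u_i(x,\bar y)\pd_{x_1}$, $i\ge2$, annihilate $\Delta f$. They therefore act on the last ring, where they are the derivatives $\pd/\pd\epsilon_i$. They also annihilate $\Delta k$, which has no constant term in $\epsilon$. Hence the image of $\Delta k$ is zero.
\end{proof}

In particular $W$ does not depend, up to a unit, on the choice of linear coordinates with $\rho\neq 0$. Now let $D_i,\bar D_j$ act on the variables $(y,\bar y)$ with $x$ fixed.

\begin{proposition}\label{P2}
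$D_iW$ and $\bar D_jW$ belong to $WR$.
\end{proposition}

\begin{proof}
We have $D_i\Delta f=0$ and
\[
\bar D_j\Delta f=\Delta(\bar D_jf)-(\Delta v_j)\,f_{\bar y_1}(x,\bar y).
\]
By (\ref{hyd}), both $\bar D_jf$ and $v_j$ are $D$-constants. So the right side lies in $WR$ by Proposition \ref{P1}. Finally, $\Delta f$ and $W$ differ by a unit of $R$.
\end{proof}

\section{Equation of the characteristics (part II)}

The decisive step is to show that $W(x;0,0)\ne0$, so that the characteristics have a definite limit at the origin. This is false for an arbitrary series $f$, for instance for $f=y_1\bar y_1+y_2\bar y_2$. The proof uses both families of operators and the following standard fact.

\begin{lemma}
Let $\Lambda$ be a field of characteristic zero and $w$ a prime of $\Lambda[[z_1,\dots,z_n]]$. If $g\in\Lambda[[z]]$ has no constant term and $w$ divides every coefficient of $dg\wedge dw$, then $w$ divides $g$.
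\end{lemma}

\begin{proof}
After a linear change and multiplication by a unit, $w$ is a Weierstrass polynomial in $z_1$. The local domain $\Lambda[[z]]/(w)$ is finite over the normal ring $\Lambda[[z_2,\dots,z_n]]$. So the monic minimal polynomial of the class of $g$ has its coefficients in the latter ring.

For $j\ge2$ the derivation $\pd_{z_j}$ extends to the field of fractions of $\Lambda[[z]]/(w)$ as $\pd_{z_j}-(w_{z_j}/w_{z_1})\pd_{z_1}$. These extensions annihilate $g$. Applying them to the minimal equation of $g$, we see that its coefficients lie in $\Lambda$. An element of a domain which is algebraic over $\Lambda$ is zero or invertible. The class of $g$ lies in the maximal ideal, so it is zero.
\end{proof}

\begin{proposition}\label{P3}
$W(x;0,0)\neq0$.
\end{proposition}

\begin{proof}
We first show that $W(x;y,0)\ne0$. Put
\[
g=\bar f(y,\bar y)-\bar f(y,0).
\]
This series is nonzero, since $g_{\bar y_1}=\rho$, and it does not involve $x$. Hence $g\notin I$, and $W$ does not divide $g$. By Proposition \ref{P2},
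\[
\bar\pd W\equiv(W_{\bar y_1}/\rho)\,\bar\pd g\pmod{WR}.
\]
So $W$ divides every coefficient of $\bar\pd g\wedge\bar\pd W$.

Let $\Lambda$ be the field of fractions of $\cO_{x,y}$. The ring $\Lambda[[\bar y]]$ is the completed localisation of $\cO_{x,y,\bar y}$ at the prime ideal $(\bar y)$, so it is flat over $\cO_{x,y,\bar y}$. Therefore $g$ is still not a zero divisor modulo $W$ in $\Lambda[[\bar y]]$. In other words $g$ and $W$ have no common prime factor there.

Suppose that $W(x;y,0)=0$. Then $W$ is not a unit of $\Lambda[[\bar y]]$, and we can write $W=w^mW_1$ with $w$ prime, $m\ge1$ and $w\nmid W_1$. Now $w^m$ divides
\[
\bar\pd g\wedge\bar\pd W=mw^{m-1}W_1\,\bar\pd g\wedge\bar\pd w+w^m\,\bar\pd g\wedge\bar\pd W_1,
\]
so $w$ divides $\bar\pd g\wedge\bar\pd w$. Since $g(y,0)=0$, the Lemma shows that $w$ divides $g$. This contradiction proves that $W(x;y,0)\ne0$.

Next expand
\[
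f(y,\bar y)-f(0,\bar y)=\sum_\nu c_\nu(y)\bar y^\nu,\qquad c_\nu(0)=0,
\]
and choose $\nu$ of least total degree with $c_\nu\ne0$. Compare the terms of lowest degree in $\bar y$ in (\ref{W}). Since $W(x;y,0)\ne0$, we find that $W(x;y,0)$ divides $c_\nu(x)-c_\nu(y)$. Putting $y=0$, we conclude that $W(x;0,0)$ divides the nonzero series $c_\nu(x)$.
\end{proof}

Let $\bar W(\bar x;y,\bar y)$ be the mirror image of $W$. After generic linear changes of $y$ and $\bar y$ we still have $\rho\ne0$, while $W(x;0,0)$ and $\bar W(\bar x;0,0)$ do not vanish identically on the first coordinate axes. Multiplying by units, we make $W$ and $\bar W$ Weierstrass polynomials in $x_1$ and $\bar x_1$. Let $p\ge1$ be the degree of $W$. Define
\begin{equation}
t=-W(0;y,\bar y),\qquad \bar t=-\bar W(0;y,\bar y).\label{t}
\end{equation}

\begin{proposition}\label{P4}
The series $t$ is central, and $\Delta t$ is a unit times $W$. Moreover $t(0,\bar y)=0$, and the restriction of $t(y,0)$ to the $y_1$-axis has order $p$. The mirror statements hold for $\bar t$.
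\end{proposition}

\begin{proof}
The series $\rho D_iW$ and $\rho\bar D_jW$ are polynomials in $x_1$ of degree less than $p$. They are divisible by $W$, by Proposition \ref{P2}. By uniqueness in Weierstrass division they vanish. Thus every coefficient in the expansion $W=\sum_\nu w_\nu(y,\bar y)x^\nu$ is central, including $w_0=-t$.

Since $W(x;x,\bar y)=0$, we have
\[
W=W(x;y,\bar y)-W(x;x,\bar y)=\Delta t-\sum_{|\nu|\ge1}x^\nu\Delta w_\nu .
\]
Let $\mathfrak m$ be the maximal ideal of $\cO_{x,y,\bar y}$. By Proposition \ref{P1} each term of the sum lies in $\mathfrak mW$. By Krull's theorem this ideal is $\mathfrak m$-adically closed, so the sum lies in it too. Hence $\Delta t$ is a unit times $W$.

Finally $t(0,\bar y)=-W(0;0,\bar y)=0$, and so $t(x,0)$ is a unit times $W(x;0,0)$.
\end{proof}

\section{Solution of the hydrodynamic system at a singular point}

We now show that $t$ and $\bar t$ generate all first integrals. The next statement is a version with parameters of the factorisation theorem of Mattei and Moussu \cite{MM}. Its proof is an explicit case of flat descent.

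\begin{proposition}\label{P5}
Let $z=(z_1,\dots,z_N)$ be $D$-constant series with $z(y,0)=0$. Suppose that $t=T(y,z)$ for some series $T$. Then every $D$-constant of the form $k=K(y,z)$, with $K$ a series, is a series in $t$ and $z$.
\end{proposition}

\begin{proof}
Put $x^\circ=(x_1,0,\dots,0)$. The series $T(x^\circ,0)=t(x^\circ,0)$ has order $p$. With new independent variables $s,\zeta$, Weierstrass division gives
\[
K(x^\circ,\zeta)=\big(T(x^\circ,\zeta)-s\big)\,S(x_1,s,\zeta)+\sum_{j<p}K_j(s,\zeta)\,x_1^j .
\]
Substitute $s=t(y,\bar y)$ and $\zeta=z(y,\bar y)$, and calculate modulo $W(x^\circ;y,\bar y)$. Proposition \ref{P1}, applied to $z$, $t$ and $k$, gives $z(y,\bar y)\equiv z(x^\circ,\bar y)$ and then
\begin{align*}
T(x^\circ,z(y,\bar y))&\equiv t(x^\circ,\bar y)\equiv t(y,\bar y),\\
K(x^\circ,z(y,\bar y))&\equiv k(x^\circ,\bar y)\equiv k(y,\bar y).
\end{align*}
Thus $k-\sum_{j<p}K_j(t,z)x_1^j$ is divisible by a Weierstrass polynomial of degree $p$ in $x_1$. It therefore vanishes, and $k=K_0(t,z)$.
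\end{proof}

Take first $z=\bar y$. We find that every $D$-constant series is a series in $(\bar y,t)$. By the mirror statement, every $\bar D$-constant series is a series in $(y,\bar t)$. In particular
\begin{equation}
t=E(y,\bar t),\qquad \bar t=\bar E(\bar y,t)\label{E}
\end{equation}
for some series $E,\bar E$. We may now take $z=\bar t$ in Proposition \ref{P5}. This shows that every central series is a series in $(t,\bar t)$.

Put $y=0$ in the first equation of (\ref{E}). Since $t(0,\bar y)=0$ and $\bar t(0,\bar y)\ne0$, we get $E(0,s)=0$. Likewise $\bar E(0,s)=0$. Putting $\bar y=0$ instead gives $E(y,0)=t(y,0)\ne0$.

Introduce the central series
\[
A=\bar t-t,\qquad B=\bar t+t.
\]
By the implicit function theorem, $A=\bar t-E(y,\bar t)$ can be solved for $\bar t$ as a series in $(A,y)$, which reduces to $A$ when $y=0$. Similarly $t$ is a series in $(A,\bar y)$, which reduces to $-A$ when $\bar y=0$. Since $B=2\bar t-A=2t+A$, we obtain
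\begin{equation}
Q(A,y)=B=P(A,\bar y),\label{QP}
\end{equation}
with $Q,P$ normalised as in (\ref{norm}).

\begin{proposition}\label{P6}
The $\bar D$-constant series, the $D$-constant series and the central series are respectively the series in $(A,y)$, in $(A,\bar y)$ and in $(A,B)$. In each case the representation is unique.
\end{proposition}

\begin{proof}
Only uniqueness remains. Since $\phi_{y_1}$ is a series in $(A,y)$ and $\rho\ne0$, we have $A_{\bar y_1}\ne0$. Likewise $A_{y_1}\ne0$. By (\ref{QP}), $Q_{y_1}=(P_s-Q_s)A_{y_1}\ne0$, and hence
\[
dA\wedge dB=dA\wedge\sum_i Q_{y_i}dy_i\ne0 .
\]
So each of the three lists has linearly independent differentials. If a series vanishes on such a list, then so do all its partial derivatives, by the chain rule. Repeating this, we see that all its Taylor coefficients are zero.
\end{proof}

\section{Solution of the selfconsistency conditions}

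It remains to recover $\phi$. The derivatives $\phi_{y_i}$ are $\bar D$-constants, so $\phi_{y_i}=G_i(A,y)$ for some series $G_i(s,y)$. Then $f_{y_i}=(\pd_sG_i)A_{\bar y_1}$. Since $A$ is a $D$-constant, $f_{y_i}A_{y_j}=f_{y_j}A_{y_i}$, and therefore
\[
(\pd_sG_i)A_{y_j}=(\pd_sG_j)A_{y_i}.
\]
The equality $\phi_{y_iy_j}=\phi_{y_jy_i}$ now gives $\pd_{y_j}G_i=\pd_{y_i}G_j$ at $s=A$. By Proposition \ref{P6} this holds identically in $s$. Thus $G_i=\Theta_{y_i}$ for a series $\Theta(s,y)$. In the same way $\phi_{\bar y_j}=\bar\Theta_{\bar y_j}(A,\bar y)$.

The difference $\chi=\phi-\Theta(A,y)-\bar\Theta(A,\bar y)$ satisfies
\[
d\chi=-(\Theta_s+\bar\Theta_s)\,dA .
\]
So $\chi$ is central, and is a series in $(A,B)$. It does not involve $B$, because $d\chi\wedge dA=0$. After absorbing it into $\Theta$ we have $\chi=0$, and so
\[
\Theta_s(A,y)=-\bar\Theta_s(A,\bar y).
\]
The left side is a $\bar D$-constant and the right side is a $D$-constant. Both therefore equal a series $H(A,B)$. By (\ref{QP}) and the uniqueness in Proposition \ref{P6},
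\begin{equation}
\Theta=a(y)+\int_0^sH(\sigma,Q(\sigma,y))\,d\sigma,\qquad
\bar\Theta=\bar a(\bar y)-\int_0^sH(\sigma,P(\sigma,\bar y))\,d\sigma.\label{Theta}
\end{equation}
This is formula (\ref{main}).

Conversely, take any series $a,\bar a,H,Q,P$ satisfying (\ref{norm}). Since $Q_s-P_s=2$ at the origin, (\ref{QP}) determines unique series $A,B$ vanishing there. Define $\Theta,\bar\Theta$ by (\ref{Theta}) and put $\phi=\Theta(A,y)+\bar\Theta(A,\bar y)$. Then (\ref{FL}) holds, and one more differentiation gives
\[
\phi_{y_i\bar y_j}=H_B(A,B)\,\frac{Q_{y_i}P_{\bar y_j}}{Q_s-P_s}.
\]
This matrix has rank at most one. We have proved the main result.

\begin{theorem}\label{T1}
A convergent (respectively formal) series $\phi(y,\bar y)$ satisfies (\ref{rank}) if and only if it has the form (\ref{main}), with convergent (respectively formal) series $a,\bar a,H,Q,P$ satisfying (\ref{norm}). In particular, every analytic solution of (\ref{MA}) has, near every point, a representation (\ref{FL}) with $\Theta$, $\bar\Theta$ and $A$ analytic.
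\end{theorem}

At $s=A$ we have $\Theta_{ss}+\bar\Theta_{ss}=H_B\,(Q_s-P_s)$. So $A$ may be a multiple root of the first equation in (\ref{FL}), and it is (\ref{QP}) which selects the analytic branch.

Since $\pd\phi=d[\Theta(A,y)]-H(A,B)\,dA$, we also have
\begin{equation}
\pd\bar\pd\phi=dH\wedge dA=2H_B\,dt\wedge d\bar t.\label{omega}
\end{equation}

\begin{corollary}
Every formal solution of (\ref{rank}) agrees to any prescribed order with a convergent algebraic solution. Every convergent solution is, on some neighbourhood of the origin, a uniform limit of algebraic solutions.
\end{corollary}

\begin{proof}
Replace $a,\bar a,H,Q,P$ by their Taylor polynomials of degree $N\ge1$. This preserves (\ref{norm}), and leaves the terms of degree at most $N$ in $A$ and $\phi$ unchanged. The new $A$ is algebraic, and the new $\phi$ is a polynomial in $A,y,\bar y$. In the convergent case the truncated data converge uniformly on a fixed polydisc. By Rouch\'e's theorem the roots $A$ converge uniformly on a smaller one.
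\end{proof}

\section{Real solutions}

In this section $\bar y$ is the complex conjugate of $y$, and $\phi$ is real analytic and real valued. A positive current is \emph{uniformly laminar} if it is locally an integral, with respect to a positive measure, of currents of integration over disjoint holomorphic graphs.

\begin{theorem}\label{T2}
Suppose that $\phi$ satisfies (\ref{rank}) near $0\in\C^n$ and is not pluriharmonic. Then there are a holomorphic function $E(y,s)$, with $E(0,s)=0$ and $e(y):=E(y,0)\not\equiv0$, and a real analytic function $h:(\C,0)\to\mathbb R$, such that
\begin{equation}
i\pd\bar\pd\phi=h(t)\,i\,dt\wedge d\bar t,\qquad\text{where}\quad t=E(y,\bar t).\label{real}
\end{equation}
On a small neighbourhood of the origin the following hold.
\begin{enumerate}
\item[(a)] The fibres $C_c=\{t=c\}$ are closed complex hypersurfaces, and
\[
i\pd\bar\pd\phi=\int[C_c]\,h(c)\,i\,dc\wedge d\bar c .
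\]
The germ $\phi$ is plurisubharmonic if and only if $h\ge0$ near $0$.
\item[(b)] The real analytic map $t$ is a submersion outside the complex analytic set $\{de=0\}$, which is contained in $C_0=\{e=0\}$.
\item[(c)] Outside the singular locus of the set $C_0$, the fibres form a continuous foliation by holomorphic graphs. If $\phi$ is plurisubharmonic, then $i\pd\bar\pd\phi$ is uniformly laminar there.
\item[(d)] If $n=2$, there is a homeomorphism $\Psi$ of $(\C^2,0)$ with $t\circ\Psi=e$.
\end{enumerate}
\end{theorem}

\begin{proof}
The generic linear changes of $y$ and $\bar y$ in section 4 can be taken conjugate to each other. The Weierstrass polynomials $W,\bar W$ are then conjugate, by uniqueness, and so are $t,\bar t$. Equations (\ref{E}) and (\ref{omega}) give (\ref{real}) with $h=2H_B$.

Write $E=e(y)+sE_1(y,s)$. Since $E(0,s)=0$, we may shrink the domain so that $|E_1|\le1/4$ and $|E_s|\le1/4$. Then $c\mapsto E(y,\bar c)$ has at most one fixed point, so
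\[
C_c=\{y:E(y,\bar c)=c\},\qquad \tfrac45|e|\le|t|\le\tfrac43|e|.
\]
By Rouch\'e's theorem on the $y_1$-axis, the image under $t$ of any neighbourhood of $0$ is a neighbourhood of $0$. Differentiating $t=E(y,\bar t)$ gives
\[
dt-E_s\,d\bar t=\theta:=\sum_iE_{y_i}(y,\bar t)\,dy_i,\qquad
(1-|E_s|^2)\,i\,dt\wedge d\bar t=i\,\theta\wedge\bar\theta\ge0 .
\]
Here $\theta=de+O(|e|)$. The \L ojasiewicz inequality \cite{Loj} states that $|e|^\kappa\le C|de|$ near $0$ for some $0<\kappa<1$. After shrinking again we therefore have
\begin{equation}
|\theta-de|\le\tfrac12|de|.\label{theta}
\end{equation}
Thus $\theta$ vanishes exactly where $de$ does, and $e=0$ at such points. This proves (b). It also shows that $h$ is real and gives the criterion for plurisubharmonicity. The integral formula in (a) is Fubini's theorem for the submersion $t$ outside the null set $C_0$.

By (b), it suffices to prove (c) at a smooth point $q$ of $C_0$. Choose holomorphic coordinates $(\zeta_1,\zeta')$ centred at $q$ with $e=\zeta_1^m$. For small $c\ne0$, the equation of $C_c$ splits into the $m$ equations
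\[
\zeta_1=\gamma\,\big(1-(\bar c/c)E_1(\zeta,\bar c)\big)^{1/m},\qquad\gamma^m=c.
\]
By Rouch\'e's theorem each defines, in a fixed polydisc, a single holomorphic graph $\zeta_1=g_\gamma(\zeta')$, and $|g_\gamma|\le\frac54|\gamma|$. Put $g_0=0$. These graphs are disjoint, depend continuously on $\gamma$, and fill a neighbourhood of $q$. Together with (a), this proves (c).

For (d) we use the vector field method of Kuo \cite{Kuo}. For $0\le\lambda\le1$ let $t_\lambda$ solve $t_\lambda=E(y,\lambda\bar t_\lambda)$. Then $t_0=e$ and $t_1=t$. The bounds for $|t|$ and the estimate (\ref{theta}) hold uniformly for $t_\lambda$ and $\theta_\lambda=\sum E_{y_i}(y,\lambda\bar t_\lambda)dy_i$. In the variables $(y,\lambda)$,
\[
dt_\lambda-\lambda E_s\,d\bar t_\lambda=\theta_\lambda+\bar t_\lambda E_s\,d\lambda .
\]
So $t_\lambda$ is constant along the solutions of
\[
\frac{dy_i}{d\lambda}=V_i:=-\frac{\bar t_\lambda\,E_s\,\overline{E_{y_i}}}{\sum_j|E_{y_j}|^2},
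\]
where we put $V=0$ on $C_0$. The field $V$ is smooth outside $C_0$. Since $E_s=O(|y|)$, it satisfies $|V|\le C|y|\,|e|/|de|$ there.

It follows that $|V|\le C_q|y-q|$ near each $q\in C_0$. For $q=0$ this holds because $|e|/|de|$ is bounded. For $q\ne0$ it holds because the curve $C_0$ is smooth at $q$, so that $e=\zeta_1^m$ locally. Thus $V$ is continuous, and by Gronwall's inequality its trajectories are unique. Its flow from $\lambda=0$ to $\lambda=1$ is the required homeomorphism.
\end{proof}

On a complex surface, then, the foliation of a real analytic solution extends across all zeros of the Hessian except a discrete set. If the solution is plurisubharmonic, its current is uniformly laminar outside that set. The example $|y_1y_2|^2$ shows that exceptional points occur.

Analyticity is needed here. Let $\psi$ be a smooth subharmonic function on $\C$ which is strictly subharmonic at $0$ and harmonic outside the unit disc. On the unit bidisc put
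\[
\phi=\sum_{k\ge1}\varepsilon_k\,\psi(f_k),\qquad f_k=100(2^ky_1-1)^2-y_2^2 .
\]
The Hessians of the terms have rank at most one, and are supported in the disjoint sets $|2^ky_1-1|\le\sqrt2/10$. If $\varepsilon_k>0$ decreases fast enough, $\phi$ is a $C^\infty$ plurisubharmonic solution of (\ref{MA}). Near $(2^{-k},0)$ its leaves are the level curves of $f_k$, which has a Morse critical point there. These singularities accumulate at the origin.

\section{Spaces of higher dimension}

For the equation $\det(\phi_{y_i\bar y_j})=0$ in dimension $n$, the solution given in \cite{FL2} is (\ref{FL}) with $r=n-1$ variables $s_k$ and $r$ auxiliary functions $A_k$. The last assertion of Theorem \ref{T1} does not extend to this case.

\begin{theorem}\label{T3}
Let $n\ge3$ and $r=n-1$. The plurisubharmonic polynomial
\[
\phi=(y_1\bar y_1+\dots+y_r\bar y_r)^2\,y_n\bar y_n
\]
satisfies $\det(\phi_{y_i\bar y_j})=0$. At the origin it has no representation (\ref{FL}) with $A_1,\dots,A_r$, $\Theta$ and $\bar\Theta$ analytic, or even formal.
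\end{theorem}

\begin{proof}
The polynomial is a sum of squared moduli of monomials, so it is plurisubharmonic. Where $y_n\ne0$ it equals $(\sum_{i\le r}|\eta_i|^2)^2$, with $\eta_i=y_i\sqrt{y_n}$. Its Hessian therefore has generic rank $r$. The form $\omega=\pd\bar\pd\phi$ is annihilated by contraction with
\[
X=\sum_{i\le r}y_i\pd_{y_i}-2y_n\pd_{y_n}
\]
and with its mirror image $\bar X$.

Suppose that (\ref{FL}) holds. After translating $s$ we may assume that $A(0)=0$. Put $B_k=\Theta_{s_k}(A,y)-\Theta_{s_k}(0,0)$. As in (\ref{omega}),
\[
\omega=\sum_kdB_k\wedge dA_k .
\]
Since $\omega^r\ne0$, the $2r$ differentials $dA_k,dB_k$ are linearly independent. Hence $X$ and $\bar X$ annihilate every $A_k$ and $B_k$.

A monomial annihilated by $X$ and $\bar X$ has degree divisible by $3$ both in $y$ and in $\bar y$. So $A$ and $B$ have order at least $3$, and the cubic part of $A$ has the form $A^{(3)}=\alpha(y)+\beta(\bar y)$. By its definition, the cubic part of $B$ is $\gamma(y)+SA^{(3)}$, where $S=\Theta_{ss}(0,0)$ is a symmetric matrix.

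The coefficients of $\omega$ are homogeneous of degree $4$, and the contribution of $S$ cancels by symmetry. Thus $\omega=\sum_kd\gamma_k\wedge d(\alpha_k+\beta_k)$. Comparing the terms in $dy_i\wedge d\bar y_j$ gives
\[
\phi=\sum_{k=1}^r\gamma_k(y)\beta_k(\bar y).
\]
So the matrix of coefficients of $\phi$, indexed by monomials in $y$ and in $\bar y$, has rank at most $r$. But this matrix is diagonal, with one nonzero entry for each monomial $y_iy_jy_n$ with $i\le j\le r$. Its rank is $r(r+1)/2>r$, a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem \ref{T1} parametrises all analytic and formal germs of solutions of the two dimensional M-A equation by free data. It thus settles, for such solutions in two dimensions, the question of completeness left open in \cite{FL2}. The step which reaches the singular points is Proposition \ref{P3}. Once it is known, the first integrals (\ref{t}) are obtained from $\phi$ by factorisation and Weierstrass preparation alone.

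Adding variables on which $\phi$ does not depend, and restricting any supposed representation to the original variables, extends Theorem \ref{T3} to every rank $2\le r<n$. So rank one is the only positive degenerate rank for which (\ref{FL}), with as many auxiliary functions as the rank, holds at all points. In these examples the rank of the Hessian falls by at least two at the origin. We do not know whether the representation persists wherever the rank falls by only one.

\begin{thebibliography}{99}
\bibitem{FL1} D.B. Fairlie and A.N. Leznov, The General Solution of the Complex Monge-Amp\`ere Equation in two dimensional space, arXiv:solv-int/9909012.
\bibitem{FL2} D.B. Fairlie and A.N. Leznov, The General Solution of the Complex Monge-Amp\`ere Equation in a space of arbitrary dimension, arXiv:solv-int/9909014.
\bibitem{BK} E. Bedford and M. Kalka, Foliations and complex Monge-Amp\`ere equations, {\it Comm. Pure Appl. Math.} {\bf 30} (1977) 543--571.
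\bibitem{YY} Y. Yang and Z. You, Foliations and Laminar Currents for $C^2$ Maximal Plurisubharmonic Functions, arXiv:2610.28262.
\bibitem{DG} R. Dujardin and V. Guedj, Geometric properties of maximal psh functions, in: {\it Complex Monge-Amp\`ere Equations and Geodesics in the Space of K\"ahler Metrics}, Lecture Notes in Math. {\bf 2038}, Springer, 2012.
\bibitem{KP1} M. Kalka and G. Patrizio, Finite Type Monge-Amp\`ere Foliations, arXiv:math/0505615.
\bibitem{KP2} M. Kalka and G. Patrizio, Monge-Amp\`ere foliations for degenerate solutions, arXiv:0906.4796.
\bibitem{Mal} B. Malgrange, Frobenius avec singularit\'es 2. Le cas g\'en\'eral, {\it Invent. Math.} {\bf 39} (1977) 67--89.
\bibitem{Br} M. Brunella, Some remarks on meromorphic first integrals, arXiv:1103.2629.
\bibitem{Mat} H. Matsumura, {\it Commutative Ring Theory}, Cambridge University Press, 1986.
\bibitem{MM} J.-F. Mattei and R. Moussu, Holonomie et int\'egrales premi\`eres, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 13} (1980) 469--523.
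\bibitem{Loj} S. \L ojasiewicz, {\it Ensembles semi-analytiques}, IHES, 1965.
\bibitem{Kuo} T.-C. Kuo, On $C^0$-sufficiency of jets of potential functions, {\it Topology} {\bf 8} (1969) 167--171.
\end{thebibliography}

\end{document}
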